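\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\be}{\mathbf e}
\newcommand{\ot}{\mathbin{\hat\otimes_\varepsilon}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Exp}{Exp}

\title[Ball-covering properties of $C^*$-algebras]{Ball-covering properties of $C^*$-algebras: characterization, stability and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
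Liu, Liu, Lu and Zheng proved that $C_0(K,X)$ has the ball-covering property (BCP) exactly when $K$ has a countable $\pi$-basis and $X$ has the BCP. We extend this theorem to every $C^*$-algebra $A$ with an essential ideal of type I: the injective tensor product $A\ot X$ has the BCP if and only if the spectrum of $A$ has a countable $\pi$-basis, $A$ has a faithful state, and $X$ has the BCP. For arbitrary $C^*$-algebras we characterize the BCP by an order condition. Unlike in the commutative case, the BCP, the strong BCP and the uniform BCP are pairwise different, already for algebras of type I, and there is a simple unital AF algebra with the BCP but without the strong BCP. One of our examples has the BCP and a nonseparable pure state space. This disproves a recently announced characterization of the $C^*$-algebras with the BCP.
\end{abstract}

\maketitle

\section{Introduction}

Following Cheng \cite{C}, a Banach space $X$ has the \emph{ball-covering property} (BCP) if countably many balls that miss the origin cover its unit sphere. Equivalently, there is a sequence $(e_n)$ such that each unit vector $x$ satisfies $\|e_n-x\|<\|e_n\|$ for some $n$. Luo and Zheng \cite{LZ} introduced two stronger forms. The \emph{strong} BCP (SBCP) asks that $(e_n)$ be bounded. The \emph{uniform} BCP (UBCP) asks in addition that the inequality hold in the form $\|e_n-x\|\le\|e_n\|-\delta$ with a fixed $\delta>0$. The BCP depends on the norm \cite{CCL}. It forces $X^*$ to be weak$^*$ separable, and the converse holds after renorming \cite{FZ}.

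For spaces of continuous functions the BCP is governed by the following notion.

\begin{defn}
A family of nonempty open subsets of a topological space is a \emph{$\pi$-basis} if each nonempty open set contains a member of the family.
\end{defn}

Liu, Liu, Lu and Zheng \cite[Theorems 2.1 and 2.2]{LLLZ} proved that $C_0(K)$ has the BCP if and only if it has the UBCP, if and only if $K$ has a countable $\pi$-basis. They also proved that $C_0(K,X)$ has the BCP if and only if $C_0(K)$ and $X$ do. Since $C_0(K,X)$ is the injective tensor product $C_0(K)\ot X$, both statements make sense for any $C^*$-algebra in place of $C_0(K)$.

\medskip
\noindent{\bf Question 1:} {\it Which $C^*$-algebras $A$ have the BCP, and when does $A\ot X$ have it?}
\medskip

The first part was asked by Huang, Kudaybergenov and Liu \cite[Question 3]{HKL}. They showed that a von Neumann algebra has the BCP if and only if it is atomic with separable predual. The recent preprint \cite[Theorems 2.1 and 2.11]{HKLu} of Huang, Kudaybergenov and Lu states that, for every $C^*$-algebra, the BCP is equivalent to the UBCP and to the existence of a countable $\pi$-basis in the pure state space. We shall see that both equivalences are false.

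Our first aim is a correct answer to Question 1. Theorem \ref{general} characterizes the BCP for all $C^*$-algebras by an order condition. Call $A$ \emph{essentially of type I} if it has an essential ideal of type I. This class contains all type I algebras, their multiplier algebras, and $\cB(H)$. For such $A$, Theorem \ref{typeI} shows that
\[
A\ot X\text{ has the BCP}\iff
\begin{cases}
\text{the spectrum $\widehat A$ has a countable $\pi$-basis,}\\
\text{$A$ has a faithful state, and $X$ has the BCP.}
\end{cases}
\]
If the irreducible representations on separable Hilbert spaces are dense in $\widehat A$, then the BCP of $A$ also implies its UBCP (Corollary \ref{corU}). For $A=C_0(K)$ these are the theorems of \cite{LLLZ} quoted above, with complex scalars. It is natural to try to remove the extra hypotheses from the last statement.

\medskip
\noindent{\bf Question 2:} {\it Are the BCP, the SBCP and the UBCP equivalent for $C^*$-algebras?}
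\medskip

Our second aim is to show that neither implication can be reversed. In the last section we construct
\begin{itemize}
\item a continuous-trace algebra over the Cantor set which has the SBCP, fails the UBCP, and has a nonseparable pure state space (Theorem \ref{ex0});
\item a unital type I algebra with the BCP but not the SBCP (Theorem \ref{ex1});
\item a simple unital AF algebra with the BCP but not the SBCP (Theorem \ref{ex2}).
\end{itemize}
One point of Question 1 remains open. We do not know whether $A\ot X$ has the BCP whenever $A$ and $X$ do, if $A$ is not essentially of type I.

Throughout, Banach spaces and $C^*$-algebras are complex and nonzero. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$, and $P(A)$ for the pure states of $A$ with the weak$^*$ topology. The open subsets of $\widehat A$ are the sets $\{\pi:\pi(J)\ne0\}$ for closed ideals $J$, and $\pi\mapsto\|\pi(x)\|$ is lower semicontinuous. For $u\in A\ot X$ and $\psi\in A^*$ we put $u(\psi)=(\psi\otimes\id)u\in X$. Inner products are linear in the first variable, $\theta_{\eta,\xi}=\langle\,\cdot\,,\xi\rangle\eta$, and $\re z=(z+z^*)/2$. For standard facts on $C^*$-algebras see \cite{D,P}.

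\section{Topological Characterization and $A\ot X$}

Call a separable subspace $E\subset X$ a \emph{BCP subspace} if each nonzero $x\in X$ satisfies $\|e-x\|<\|e\|$ for some $e\in E$. We begin with two standard facts.

\begin{lemma}\label{basic}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(a)] $X$ has the BCP if and only if it has a BCP subspace.
\item[(b)] Let $e\in S_X$ and $x\in X$. If $\re\psi(x)>0$ for all $\psi\in B_{X^*}$ with $\psi(e)=1$, then $\|Me-x\|<M$ for all large $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the span of the centers in one direction and a dense sequence in $E$ in the other. For (b), weak$^*$ compactness gives $\delta>0$ such that $\re\psi(x)\ge\delta$ whenever $\psi\in B_{X^*}$ and $\re\psi(e)\ge1-\delta$. Hence $\|Me-x\|\le\max\{M-\delta,\,M-M\delta+\|x\|\}$.
\end{proof}

\begin{thm}\label{general}
For any $C^*$-algebra $A$ the following are equivalent:
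\begin{enumerate}
\item[(i)] $A$ has the BCP;
\item[(ii)] there is a separable $C^*$-subalgebra $E\subset A$ such that for every nonzero $x\in A$ there are $a,b\in E$ and a nonzero positive $c\in E$ with $\re(a^*xb)\ge c$.
\end{enumerate}
\end{thm}

\begin{proof}
We adjoin a unit to $A$ when needed.

(i)$\Rightarrow$(ii): Let $E$ be generated by a BCP subspace. Given $x\ne0$, choose $e\in E$ with $r=\|e-x\|<\|e\|$. From $(e-x)^*(e-x)\le r^2$ we get $2\re(e^*x)\ge e^*e-r^2$. The element $b=(e^*e-r^2)_+$ of $E$ is nonzero, and $a=2eb$ gives $\re(a^*xb)\ge b^3$.

(ii)$\Rightarrow$(i): Let $x,a,b,c$ be as in (ii). Choose a pure state $\phi$ of $E$ with $\phi(c)>0$, and let $(\sigma,\xi)$ be its GNS representation and cyclic vector. The Cauchy--Schwarz inequality for a state extension of $\phi$ shows that $\sigma(a)\xi$ and $\sigma(b)\xi$ are nonzero. After rescaling $a,b,c$ they are unit vectors. Kadison's transitivity theorem gives unitaries $u,v\in E+\C1$ and a positive contraction $h_0\in E$ with
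\[
\sigma(u)\xi=\sigma(a)\xi,\qquad \sigma(v)\xi=\sigma(b)\xi,\qquad \sigma(h_0)\xi=\xi .
\]
Let $(z_n)$ be dense in the unit ball of $L=\{z\in E:\sigma(z)\xi=0\}$, and put
\[
h=h_0\Big(1-\sum_n2^{-n}z_n^*z_n\Big)h_0,\qquad e=uhv^*\in E .
\]
Then $0\le h\le1$ and $\phi(h)=1$, so $\|e\|=1$.

Let $\psi\in B_{A^*}$ satisfy $\psi(e)=1$. Write $\psi=\langle\pi(\cdot)\zeta_1,\zeta_2\rangle$ for a representation $\pi$ and unit vectors $\zeta_1,\zeta_2$. Since $0\le h\le 1$, the vectors $\pi(v)^*\zeta_1$ and $\pi(u)^*\zeta_2$ coincide with a single vector $\zeta$ fixed by $\pi(h)$. It follows that $\pi(h_0)\zeta=\zeta$ and $\pi(L)\zeta=0$. As $\phi$ is pure, $\ker\phi=L+L^*$, so the vector state of $\zeta$ restricts to $\phi$ on $E$. Therefore $\pi(u-a)\zeta=\pi(v-b)\zeta=0$, and
\[
\re\psi(x)=\re\langle\pi(x)\pi(b)\zeta,\pi(a)\zeta\rangle\ge\phi(c)>0 .
\]
By Lemma \ref{basic}, $E$ is a BCP subspace.
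\end{proof}

To obtain a topological condition we use elements of rank one. Say that a nonzero $y\in A$ has \emph{rank one} if $\pi(y)$ has rank at most one for every $\pi\in\widehat A$. The positive ones are the abelian elements of \cite[Section 6.1]{P}. If $A$ is essentially of type I, then every nonzero hereditary subalgebra contains such an element, because it meets the essential ideal in a nonzero algebra of type I.

Let $y$ have rank one and put $\Omega_y=\{\pi\in\widehat A:\pi(y)\ne0\}$. For $\pi\in\Omega_y$ write $\pi(y)=\|\pi(y)\|\theta_{\eta_\pi,\xi_\pi}$ with unit vectors $\xi_\pi,\eta_\pi$, and define
\[
\psi_{y,\pi}(x)=\langle\pi(x)\xi_\pi,\eta_\pi\rangle\qquad(x\in A).
\]
The hereditary subalgebra $\overline{y^*Ay}$ is commutative, and its spectrum is the open set $\Omega_y$. Thus it equals $C_0(\Omega_y)$, where $\pi(f)=f(\pi)\theta_{\xi_\pi,\xi_\pi}$. Its elements $y^*x|y|$ and $y^*y$ take the values $\|\pi(y)\|^2\psi_{y,\pi}(x)$ and $\|\pi(y)\|^2$ at $\pi$. Hence $\psi_{y,\pi}(x)$ is continuous in $\pi$. By approximation, $\pi\mapsto u(\psi_{y,\pi})$ is norm continuous on $\Omega_y$ for each $u\in A\ot X$.

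\begin{lemma}\label{rankone}
Suppose that $\widehat A$ has a countable $\pi$-basis and that $y\in A$ has rank one. There is a countable set $S_y\subset S_A$ with the following property. Let $R,\delta>0$, $u\in B_{A\ot X}$ and $x\in X$ with $\|x\|\le R$, and assume that
\begin{equation}\label{near}
\|x-u(\psi_{y,\pi})\|<\|x\|-\delta
\end{equation}
for some $\pi\in\Omega_y$. Then $\|Me\otimes x-u\|\le M\|x\|-\delta/2$ for some $e\in S_y$, where $M$ depends only on $R$ and $\delta$.
\end{lemma}

\begin{proof}
For each member $U\subset\Omega_y$ of the $\pi$-basis choose a nonzero $f_U\ge0$ in $C_0(U)$. Let $S_y$ consist of the elements $e_U=yf_U/\|yf_U\|$. By continuity, \eqref{near} holds for all $\pi$ in some such $U$. Put $e=e_U$. Note that \eqref{near} forces $\delta<\min\{1,\|x\|\}$. Choose $\epsilon>0$ with $\epsilon R+2\sqrt{2\epsilon}\le\delta/2$, and put $M=2/(\epsilon\delta)$.

The norm of $A\ot X$ is the supremum of $\re(\psi\otimes g)$ over all $g\in B_{X^*}$ and $\psi=\langle\pi(\cdot)\xi,\eta\rangle$, with $\pi\in\widehat A$ and unit vectors $\xi,\eta$. If $\re\big(\psi(e)g(x)\big)\le(1-\epsilon)\|x\|$, then
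\[
\re(\psi\otimes g)(Me\otimes x-u)\le M\|x\|-M\epsilon\delta+1=M\|x\|-1 .
\]
Otherwise $\pi\in U$ and $\psi(e)=s\langle\xi,\xi_\pi\rangle\langle\eta_\pi,\eta\rangle$ with $0<s\le1$. Multiply $\xi,\eta,g$ by unimodular scalars, keeping $\psi\otimes g$ fixed, so that both inner products become positive. Then both exceed $1-\epsilon$, and $\re g(x)>(1-\epsilon)\|x\|$. Hence $\|\psi-\psi_{y,\pi}\|\le2\sqrt{2\epsilon}$ and
\[
\re(\psi\otimes g)(u)\ge\re g(x)-\|x-u(\psi_{y,\pi})\|-2\sqrt{2\epsilon}
\ge\delta-\epsilon R-2\sqrt{2\epsilon}\ge\delta/2 .
\]
In both cases $\re(\psi\otimes g)(Me\otimes x-u)\le M\|x\|-\delta/2$.
\end{proof}

We can now prove the characterization and the stability theorem together.

\begin{thm}\label{typeI}
Let $A$ be essentially of type I and let $X$ be a Banach space. The following are equivalent:
\begin{enumerate}
\item[(i)] $A\ot X$ has the BCP;
\item[(ii)] $A$ and $X$ have the BCP;
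\item[(iii)] $\widehat A$ has a countable $\pi$-basis, $A$ has a faithful state, and $X$ has the BCP.
\end{enumerate}
The implications {\rm(i)$\Rightarrow$(ii)$\Rightarrow$(iii)} hold for every $C^*$-algebra.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): We use the slicing argument of \cite[Theorem 3.2]{LLLZ}. Cover the sphere by closed balls with centers $u_n$ and radii $r_n<\|u_n\|$. Choose $\psi_n\in B_{A^*}$ such that $x_n=u_n(\psi_n)$ has norm greater than $r_n$, and fix $a\in S_A$. For $x\in S_X$ there is $n$ with $\|u_n-a\otimes x\|\le r_n$, so $\|x_n-\psi_n(a)x\|<\|x_n\|$. In particular $\psi_n(a)\ne0$, and dividing by it shows that the $x_n$ span a BCP subspace of $X$. The argument is symmetric in $A$ and $X$.

(ii)$\Rightarrow$(iii): Take $E$ as in Theorem \ref{general} and a dense sequence $(c_n)$ in $E$. Let $J$ be a nonzero closed ideal of $A$. Applying Theorem \ref{general}(ii) to a nonzero $x\in J$ gives a nonzero $c\in J\cap E$, which we scale to have norm $2$. If $\|c_n-c\|<1$, then the open set $\{\pi:\|\pi(c_n)\|>1\}$ is nonempty and contained in $\{\pi:\pi(J)\ne0\}$. So the nonempty sets of this form are a countable $\pi$-basis.

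Next, norm each center $e_n$ of a ball covering by a functional $\psi_n=\langle\pi_n(\cdot)\xi_n,\eta_n\rangle$ with unit vectors $\xi_n,\eta_n$. If $\|e_n-x\|<\|e_n\|$, then $\psi_n(x)\ne0$, so $\pi_n(x)\xi_n\neq0$. Hence $\sum_n2^{-n}\langle\pi_n(\cdot)\xi_n,\xi_n\rangle$ is a faithful positive functional.

(iii)$\Rightarrow$(i): Choose a maximal family $(a_n)$ of pairwise orthogonal positive elements of norm one and rank one. It is countable, because a faithful state is positive on each $a_n$ and these values sum to at most $1$. If $x\ne0$, then $xa_n\ne0$ for some $n$. Otherwise $\overline{x^*Ax}$ would contain a further member of the family. Applying this to $(xa_n)^*$ gives $m$ with $a_mxa_n\ne0$.

Let $(U_k)$ be a countable $\pi$-basis of $\widehat A$, and let $J_k$ be the ideal corresponding to $U_k$. From each nonzero set $a_mJ_ka_n$ choose a nonzero element. This gives a countable set $Y$ of elements of rank one. We claim that the functionals $\psi_{y,\pi}$, for $y\in Y$ and $\pi\in\Omega_y$, separate the points of $A$.

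Given $x\ne0$, choose $m,n,k$ such that $\pi(a_mxa_n)\ne0$ for all $\pi\in U_k$. Each such $\pi$ is irreducible on $J_k$, so $a_mJ_ka_n\ne\{0\}$. Let $y$ be the chosen element and let $\pi\in\Omega_y\subset U_k$. The vectors $\xi_\pi$ and $\eta_\pi$ span the ranges of $\pi(a_n)$ and $\pi(a_m)$. Thus $\pi(a_mxa_n)\ne0$ means that $\psi_{y,\pi}(x)\ne0$, as claimed.

Let $F$ be a BCP subspace of $X$ and let $u\in S_{A\ot X}$. By the claim, $u(\psi_{y,\pi})\ne0$ for some $y\in Y$ and $\pi\in\Omega_y$. So \eqref{near} holds for some $x\in F$ and $\delta>0$. By Lemma \ref{rankone}, the elements $e\otimes x$ with $e\in\bigcup_{y\in Y}S_y$ and $x\in F$ span a BCP subspace of $A\ot X$.
\end{proof}

\begin{remark}
The proof shows that the faithful state in (iii) may be replaced by weak$^*$ separability of $A^*$, or by countability of all orthogonal families of nonzero positive elements. For $A=C_0(K)$ it is automatic, since a space with a countable $\pi$-basis is separable. The hypothesis on $A$ cannot be dropped from (iii)$\Rightarrow$(ii): a II$_1$ factor is simple and has a faithful trace, but it fails the BCP \cite{HKL}.
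\end{remark}

The uniform version needs one more assumption. Section 3 shows that this assumption cannot be omitted.

\begin{thm}\label{uniform}
Let $A$ be essentially of type I, and suppose that the irreducible representations on separable Hilbert spaces are dense in $\widehat A$. For a Banach space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $A\ot X$ has the UBCP;
\item[(ii)] $A$ has the BCP and $X$ has the UBCP;
\item[(iii)] $\widehat A$ has a countable $\pi$-basis and $X$ has the UBCP.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): By Theorem \ref{typeI}, $A$ has the BCP. Let $(u_n)$ be UBCP centers with $\|u_n\|\le R$ and gap $\delta$. Choose $\psi_n\in B_{A^*}$ such that $x_n=u_n(\psi_n)$ has norm at least $\|u_n\|-\delta/2$, and fix $a\in S_A$. For $x\in S_X$ there is $n$ with $\|x_n-\psi_n(a)x\|\le\|x_n\|-\delta/2$. Then $\delta/2\le|\psi_n(a)|\le1$. The corresponding vectors $x_n/\psi_n(a)$ are therefore UBCP centers for $X$, with bound $2R/\delta$ and gap $\delta/2$.

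(ii)$\Rightarrow$(iii) follows from Theorem \ref{typeI}.

(iii)$\Rightarrow$(i): Let $(x_j)$ be UBCP centers for $X$ with bound $R$ and gap $2\delta$. Take $U_k$ and $J_k$ as before. Choose $a_k\in J_k$ of rank one and $\pi_k\in\Omega_{a_k}\subset U_k$ acting on a separable space $H_k$. For $\xi,\eta$ in a countable dense subset of $S_{H_k}$, Kadison's theorem gives $y=ba_kc$ with $b,c\in A$ and $\pi_k(y)=\theta_{\eta,\xi}$. Let $Y$ be the resulting countable set of elements of rank one.

Let $\|u\|=1$, and choose $g\in B_{X^*}$ such that $z=(\id\otimes g)u$ has norm greater than $1-\delta$. Some $U_k$ is contained in $\{\pi:\|\pi(z)\|>1-\delta\}$. Hence $\|u(\psi_{y,\pi_k})\|>1-\delta$ for some $y\in Y$, and \eqref{near} holds with $x=x_j$ for some $j$. By Lemma \ref{rankone}, the elements $Me\otimes x_j$ with $e\in\bigcup_{y\in Y}S_y$ are UBCP centers, with bound $MR$ and gap $\delta/2$.
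\end{proof}

\begin{cor}\label{corU}
For $A$ as in Theorem \ref{uniform}, the BCP, the SBCP and the UBCP are each equivalent to the existence of a countable $\pi$-basis in $\widehat A$.
\end{cor}

\section{Separating BCP, SBCP and UBCP on $C^*$-Algebras}

The first two examples come from one continuous field of Hilbert spaces. We use the branches of the dyadic tree as in the Johnson--Lindenstrauss space \cite{JL}. The point is that a separable submodule can have zero orthogonal complement and still miss most of every fiber. A related pathology of Hilbert modules appears in \cite{KS}.

Let $\N=\{1,2,\dots\}$ and $Z=(\N\cup\{\infty\})^{\N}$, which is a Cantor set. Let $Z_0$ and $Z_1$ consist of the points with no infinite coordinate and with exactly one, respectively. Both are dense in $Z$. Put $\Gamma=\{0,1\}^\infty=\{0,1\}^{\N}$. For $\alpha\in\Gamma$ let $\alpha|j$ be its initial segment of length $j$, with $\alpha|\infty=\alpha$. For $t\in Z$ define
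\[
\cH_t=\ell_2(\Gamma)\oplus\bigoplus_{i\ge1}\ell_2\big(\{0,1\}^{t_i}\big).
\]
Denote the basis vectors of $\ell_2(\Gamma)$ by $\be_\alpha$, and those of the $i$-th further summand by $\be^i_s$. For $\alpha\in\Gamma$, $i\in\N$ and a nonempty finite word $s$, define sections
\[
v_\alpha(t)=\be_\alpha+\sum_{i\ge1}2^{-i}\be^i_{\alpha|t_i},\qquad
w_{i,s}(t)=\begin{cases}\be^i_s&\text{if }t_i=|s|,\\0&\text{otherwise.}\end{cases}
\]
All their inner products are continuous on $Z$. Indeed, those involving some $w_{i,s}$ are locally constant, $\|v_\alpha(t)\|^2=4/3$, and for $\alpha\ne\beta$
\[
\langle v_\alpha(t),v_\beta(t)\rangle=\sum\{4^{-i}:\alpha|t_i=\beta|t_i\},
\]
where $\alpha|j=\beta|j$ holds only for finitely many finite $j$.

Let $\cV$ be the closure, in the supremum norm, of the $C(Z)$-span of these sections. It is a full Hilbert $C(Z)$-module. Let $\cW$ be the separable closed submodule generated by the $w_{i,s}$. Write $W_t\subset V_t\subset\cH_t$ for their fibers. Note that $V_t=\cH_t$ for $t\in Z_0$.

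Let $A_0=\cK(\cV)$ be the closed span of the fields $t\mapsto\theta_{v(t),v'(t)}$ with $v,v'\in\cV$. By \cite[Chapter 10]{D}, it is a continuous-trace algebra with spectrum $Z$, its irreducible representations are the maps $x\mapsto x(t)\in\cK(V_t)$, and $t\mapsto\|x(t)\|$ is continuous.

For $t\in Z_1$ let $t^j$ be obtained by replacing the infinite coordinate by $j\in\N$, so that $t^j\to t$. A bounded sequence $\xi_j\in V_{t^j}$ \emph{converges weakly} to $\xi\in V_t$ if $\langle v(t^j),\xi_j\rangle\to\langle v(t),\xi\rangle$ for all $v\in\cV$. It suffices to test this on the generators.

\begin{lemma}\label{weak}
Let $t\in Z_1$. Every finite linear combination of the vectors $v_\alpha(t)$ and $w_{l,s}(t)$ is the weak limit of a bounded sequence $\xi_j\in W_{t^j}$. Moreover, some sequence of unit vectors in $W_{t^j}$ converges weakly to $0$.
\end{lemma}

\begin{proof}
Let $t_i=\infty$. For $w_{l,s}(t)$ take $\xi_j=w_{l,s}(t^j)$. For $v_\alpha(t)$ take
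\[
\xi_j=\sum_{l\ne i}2^{-l}\be^l_{\alpha|t_l}+(2^i+2^{-i})\be^i_{\alpha|j}.
\]
The last term has inner product $1+4^{-i}$ with $v_\beta(t^j)$ if $\beta=\alpha$, and eventually $0$ otherwise. This equals $\langle v_\beta(t),\be_\alpha+2^{-i}\be^i_\alpha\rangle$. The other summands do not depend on $j$, and $w_{i,s}(t^j)=0=w_{i,s}(t)$ for $j>|s|$. Hence $\xi_j$ converges weakly to $v_\alpha(t)$. For the last assertion take $2^{-j/2}\sum_{|s|=j}\be^i_s$.
\end{proof}

\begin{thm}\label{ex0}
The continuous-trace algebra $A_0$ has the SBCP and fails the UBCP. The space $P(A_0)$ is not separable, so it has no countable $\pi$-basis.
\end{thm}

\begin{proof}
\emph{The SBCP.} Let $\|x\|=1$. Choose $t\in Z_1$ and unit vectors $\xi,\eta$, both finite linear combinations as in Lemma \ref{weak}, with $\re\langle x(t)\xi,\eta\rangle>1/2$. Take the sequences given by that lemma and multiply them by a small $\tau\in(0,1)$. After adding bounded multiples of the weakly null sequence, we obtain \emph{unit} vectors $\xi_j,\eta_j\in W_{t^j}$ converging weakly to $\tau\xi$ and $\tau\eta$. For every $z\in A_0$,
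\[
\langle z(t^j)\xi_j,\eta_j\rangle\longrightarrow\tau^2\langle z(t)\xi,\eta\rangle ,
\]
as one checks on $z=\theta_{v,v'}$. The same holds for the pairs $(\xi_j,\xi_j)$ and $(\eta_j,\eta_j)$. Apply this to $x$, $x^*x$ and $xx^*$. For large $j$, the vectors $p=\xi_j$ and $q=\eta_j$ satisfy, at the point $t^j$,
\begin{equation}\label{three}
\re\langle xp,q\rangle>\tau^2/2,\qquad\|xp\|<2\tau,\qquad\|x^*q\|<2\tau .
\end{equation}
By continuity there are a clopen neighborhood $U$ of $t^j$ and sections $p,q\in\cW$ which vanish off $U$, have length one on $U$, and satisfy \eqref{three} at every point of $U$.

Put $e=17\,\theta_{q,p}$. Off $U$ the field $e-x$ has norm at most $1$. At a point of $U$, a unit vector can be written, up to a phase, as $\zeta=ap+bp'$, where $p'\perp p$ is a unit vector, $a,b\ge0$ and $a^2+b^2=1$. Using \eqref{three} and $68ab\tau\le8a^2\tau^2+145b^2$, we get
\begin{align*}
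\|(e-x)\zeta\|^2&=289a^2-34a\re\langle x\zeta,q\rangle+\|x\zeta\|^2\\
&\le289a^2-17a^2\tau^2+68ab\tau+8a^2\tau^2+2b^2\\
&\le(289-\tau^2)a^2+147b^2\le289-\tau^2 .
\end{align*}
Thus $\|e-x\|<17=\|e\|$. A dense sequence in the sphere of radius $17$ of the separable algebra $\cK(\cW)$ now witnesses the SBCP.

\emph{Failure of the UBCP.} Let $(e_n)$ be any sequence in $A_0$. Since $Z_0$ is dense, each $\|e_n\|$ is the supremum of countably many numbers $|\langle e_n(t)\xi,\eta\rangle|$ with $t\in Z_0$ and unit vectors $\xi,\eta\in\cH_t$. Choose $\alpha\in\Gamma$ such that $\be_\alpha$ is orthogonal to all the vectors used. For $k\in\N$ put
\[
U=\{t:t_1=\dots=t_k=1\},\qquad v=1_U\Big(v_\alpha-\sum_{i\le k}2^{-i}w_{i,\alpha|1}\Big)\in\cV .
\]
On $U$ we have $\|v(t)\|\ge1$ and $\|v(t)-\be_\alpha\|\le2^{-k}$. So the norm-one element $x=\theta_{v,v}/\|v\|^2$ satisfies $|\langle x(t)\xi,\eta\rangle|\le4^{-k}$ for all the chosen $t,\xi,\eta$. Therefore $\|e_n-x\|\ge\|e_n\|-4^{-k}$ for all $n$. As $k$ is arbitrary, there is no uniform gap.

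\emph{The pure states.} Each pure state has the form $x\mapsto\langle x(t)\xi,\xi\rangle$ with $t\in Z$ and a unit vector $\xi\in V_t$. Given countably many of them, choose $\alpha$ such that $\be_\alpha$ is orthogonal to all their vectors. These states take values at most $\|v_\alpha(t)-\be_\alpha\|^2=1/3$ at $\theta_{v_\alpha,v_\alpha}$, a positive element of norm $4/3$. So they all miss the nonempty open set $\{\phi\in P(A_0):\phi(\theta_{v_\alpha,v_\alpha})>1\}$.
\end{proof}

\begin{remark}
Theorem \ref{ex0} contradicts \cite[Theorems 2.1 and 2.11]{HKLu}. The proof of \cite[Lemma 2.5]{HKLu} asserts that a weak$^*$ closed hereditary cone of positive functionals restricts to a hereditary cone on a subalgebra. This fails for the diagonal subalgebra of $M_2$ and the cone spanned by the vector state of $(1,1)/\sqrt2$. The extension $x\mapsto\frac12\phi(hx+xh)$ used there need not be positive.
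\end{remark}

The next lemma will rule out the SBCP in the remaining examples.

\begin{lemma}\label{nosbcp}
Let $A\subset\cB(H)$ be a $C^*$-algebra containing the identity. Suppose that for every separable subspace $H_0\subset H$ and every $\epsilon>0$, some unitary $u\in A$ has a compression to $H_0$ of norm at most $\epsilon$. Then $A$ fails the SBCP.
\end{lemma}

\begin{proof}
Let $\|e_n\|\le M$ for all $n$. Choose unit vectors $\xi_n$ with $\|e_n\xi_n\|^2\ge\|e_n\|^2-1/2$. Let $H_0$ be the closed span of all $\xi_n$ and $e_n\xi_n$, and take $u$ for $\epsilon=1/(4M)$. Then for every $n$,
\[
\|(e_n-u)\xi_n\|^2\ge\|e_n\xi_n\|^2-2\epsilon M+1\ge\|e_n\|^2 .\qedhere
\]
\end{proof}

\begin{thm}\label{ex1}
There is a unital $C^*$-algebra of type I which has the BCP and fails the SBCP.
\end{thm}

\begin{proof}
We use the following facts about the symmetric Fock space $\cF(H)$ \cite[Sections 19--20]{Pa}. The exponential vectors $\Exp\xi$ are total, depend continuously on $\xi$, and satisfy $\langle\Exp\xi,\Exp\eta\rangle=e^{\langle\xi,\eta\rangle}$. The Weyl unitaries are given by
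\[
\mathsf W(\zeta)\Exp\xi=e^{-\|\zeta\|^2/2-\langle\xi,\zeta\rangle}\Exp(\xi+\zeta).
\]
If $\langle\zeta,\zeta'\rangle$ is real, then $\mathsf W(\zeta)\mathsf W(\zeta')=\mathsf W(\zeta+\zeta')$. Under the identification $\cF(H\oplus H')=\cF(H)\otimes\cF(H')$ we have $\mathsf W(\zeta\oplus\zeta')=\mathsf W(\zeta)\otimes\mathsf W(\zeta')$.

The sections $t\mapsto\Exp v(t)$, for $v\in\cV$, have continuous inner products. They generate a full Hilbert $C(Z)$-module $\cF$ with fibers $\cF(V_t)$. The fields $u_\alpha(t)=\mathsf W(v_\alpha(t))$ and their inverses preserve $\cF$, so they are unitary operators on it. They commute, since $\langle v_\alpha,v_\beta\rangle$ is real. Put
\[
A_1=\cK(\cF)+C^*(u_\alpha:\alpha\in\Gamma).
\]
The ideal $\cK(\cF)$ is essential and has continuous trace, and the quotient is commutative. So $A_1$ is unital and of type I. Its spectrum contains $Z$ as a dense open set and hence has a countable $\pi$-basis.

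To find a faithful state, consider the vector functionals of $\Exp w(t)$, with $w$ and $t$ running through countable dense subsets of $\cW$ and $Z$. Let $\omega$ be a state obtained by summing them with strictly positive weights. If $\omega(x^*x)=0$, then by continuity $x(t)\Exp\xi=0$ for all $t\in Z$ and $\xi\in W_t$. Let $\Xi\in\cF$ and $t\in Z_1$, and let $\xi_j$ converge weakly to $\xi$ as in Lemma \ref{weak}. The sequence $\Exp\xi_j$ is bounded, so testing on the generators of $\cF$ gives
\[
\langle(x^*\Xi)(t),\Exp\xi\rangle=\lim_j\langle(x^*\Xi)(t^j),\Exp\xi_j\rangle=0 .
\]
These $\xi$ are dense in $V_t$, so $x^*\Xi$ vanishes on the dense set $Z_1$. Hence $x=0$, and $\omega$ is faithful. By Theorem \ref{typeI}, $A_1$ has the BCP.

Finally, $A_1$ acts faithfully on $\bigoplus_{t\in Z_0}\cF(\cH_t)$. A separable subspace involves only countably many $\be_\beta$, so it lies in $\bigoplus_t\cF(\cH_t\ominus\C\be_\alpha)$ for some $\alpha$. Since
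\[
u_\alpha^n(t)=\mathsf W(n\be_\alpha)\otimes\mathsf W\big(n(v_\alpha(t)-\be_\alpha)\big),
\]
the compression of $u_\alpha^n$ to this subspace has norm at most $|\langle\mathsf W(n\be_\alpha)\Exp0,\Exp0\rangle|=e^{-n^2/2}$. Lemma \ref{nosbcp} completes the proof.
\end{proof}

Both examples have many ideals. We finish with a simple one, built as an inductive limit with diagonal connecting maps in the manner of Goodearl \cite{G}. Here \emph{AF} means that some directed family of finite-dimensional subalgebras has dense union.

Put $I=\Gamma\times\N$ and $K=\{-1,1\}^I$, and let $\mu$ be the uniform product measure on $K$. Let $\chi:\{-1,1\}^6\to\{-1,1\}$ be the product of the coordinates. For $z\in\{-1,1\}^6$ let $\chi_z$ be obtained from $\chi$ by changing its sign at $z$ only. Let $L$ be the finite set consisting of $\chi$, $-\chi$ and all $\chi_z$. Each $\ell\in L^I$ defines a continuous map $\lambda_\ell:K\to K$ by
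\[
\lambda_\ell(\kappa)_{(\alpha,n)}=\ell_{(\alpha,n)}\big(\kappa_{(\alpha,6n-5)},\dots,\kappa_{(\alpha,6n)}\big).
\]
As $I$ has the cardinality of the continuum, $L^I$ is separable by the Hewitt--Marczewski--Pondiczery theorem. Let $\lambda_1,\lambda_2,\dots$ be the maps given by a dense sequence in $L^I$, and let $\lambda_0=\id_K$.

\begin{lemma}\label{maps}
The maps $\lambda_i$ have the following properties.
\begin{enumerate}
\item[(a)] For each nonzero $f\in C(K)$ there are scalars $c_1,\dots,c_m$ with $\re\sum_{i=1}^mc_i\,f\circ\lambda_i\ge1$.
\item[(b)] If $\lambda$ is a finite composition of the maps $\lambda_i$, then under $\mu$ the coordinates of $\lambda(\kappa)$ are independent, with means in $[-\frac12,\frac12]$. The coordinate $(\alpha,n)$ depends only on the restriction of $\kappa$ to $\{\alpha\}\times\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y$ be the closed span of the functions $f\circ\lambda_i$, $i\ge1$. The map $\ell\mapsto f\circ\lambda_\ell$ is norm continuous, so $Y$ contains $\int f\circ\lambda_\ell\,d\nu(\ell)$ for every finite signed Radon measure $\nu$ on $L^I$. For $a\in\{-1,0,1\}$ define a signed measure on $L$ by
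\[
\nu_a=\tfrac12(\delta_\chi+\delta_{-\chi})+\tfrac a2\sum_z\chi(z)(\delta_\chi-\delta_{\chi_z}).
\]
It has total mass $1$, and $\int_L g(y)\,d\nu_a(g)=a$ for every $y\in\{-1,1\}^6$. Moreover, $\nu_0$ is a probability measure.

Let $S\subset I$ be finite and $a\in\{-1,1\}^S$. Let $\nu$ be the product of the measures $\nu_{a_j}$ for $j\in S$ and of $\nu_0$ in all other coordinates. For each $\kappa$, the image of $\nu$ under $\ell\mapsto\lambda_\ell(\kappa)$ is $\mu$ conditioned on the cylinder given by $a$. So $Y$ contains the constant function whose value is the average of $f$ over this cylinder. For a suitable cylinder this average is nonzero. Hence $1\in Y$, which gives (a).

(b) Suppose that six signs are independent, with means in $[-\frac12,\frac12]$. Then $\chi$ has mean of modulus at most $2^{-6}$, and each point has probability at most $(3/4)^6$. So every member of $L$ has mean of modulus at most $2^{-6}+2(3/4)^6<1/2$. Different coordinates of $\lambda_\ell(\kappa)$ use disjoint blocks of coordinates of $\kappa$, and (b) follows by induction.
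\end{proof}

\begin{thm}\label{ex2}
There is a simple unital AF algebra which has the BCP and fails the SBCP.
\end{thm}

\begin{proof}
Put $H_0=\C$ and $H_k=H_{k-1}\otimes\C^{k+1}$, where $\C^{k+1}$ has basis $\be_0,\dots,\be_k$. Let $B_k=C(K,\cB(H_k))$, and embed $B_{k-1}$ in $B_k$ by
\[
f\longmapsto\sum_{i=0}^k(f\circ\lambda_i)\otimes\theta_{\be_i,\be_i}.
\]
Let $A_2$ be the inductive limit. The locally constant functions show that $A_2$ is AF. The constant functions generate a separable UHF subalgebra $E$ containing the unit.

Since $\lambda_0=\id_K$, compression to $H_{k-1}\otimes\be_0$ is a contractive left inverse of the embedding. These compressions give contractive projections $\Theta_k:A_2\to B_k$ with $\Theta_k\Theta_n=\Theta_k$ for $n\ge k$, and $\Theta_nx\to x$ for every $x$.

\emph{The BCP and simplicity.} Let $x\ne0$. Choose $k$ and unit vectors $\xi,\eta\in H_k$ such that the function $f=\langle(\Theta_kx)(\cdot)\xi,\eta\rangle$ is nonzero. Take $c_1,\dots,c_m$ from Lemma \ref{maps}(a). For $n\ge\max\{k,m\}$ define vectors in $H_{n+1}$ by
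\[
\xi'=\xi\otimes\be_0^{\otimes(n-k)}\otimes\sum_{i=1}^mc_i\be_i,\qquad
\eta'=\eta\otimes\be_0^{\otimes(n-k)}\otimes\sum_{i=1}^m\be_i .
\]
Regard $\Theta_nx$ as an element of $B_{n+1}$. Then $\langle(\Theta_nx)(\cdot)\xi',\eta'\rangle=\sum_ic_i\,f\circ\lambda_i$. Fix a unit vector $\zeta\in H_{n+1}$ and consider the elements $a=\theta_{\eta',\zeta}$, $b=\theta_{\xi',\zeta}$ and $p=\theta_{\zeta,\zeta}$ of $E$. We have $\re(a^*(\Theta_nx)b)\ge p$. The norms of $a$ and $b$ do not depend on $n$, so for large $n$ the element $a^*(x-\Theta_nx)b$ of $pA_2p$ has norm at most $1/2$. Thus
\[
\re(a^*xb)\ge p/2 .
\]
By Theorem \ref{general}, $A_2$ has the BCP. The same inequality shows that the closed ideal generated by $x$ contains $p$, hence all of $\cB(H_{n+1})$, hence $1$. So $A_2$ is simple.

\emph{Failure of the SBCP.} Let $H_\infty$ be the inductive limit of the spaces $H_k$ under $\zeta\mapsto\zeta\otimes\be_0$. The multiplication representations of $B_k$ on $L^2(\mu)\otimes H_k$ are compatible, because $\lambda_0=\id_K$. They give a unital representation of $A_2$ on $L^2(\mu)\otimes H_\infty$, which is faithful by simplicity. A function $f\in B_0=C(K)$ acts on the summand $L^2(\mu)\otimes\be_{i_1}\otimes\dots\otimes\be_{i_k}$ as multiplication by $f\circ\lambda_{i_1}\circ\dots\circ\lambda_{i_k}$.

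Any separable subspace lies in $L_0\otimes H_\infty$, where $L_0$ consists of the functions depending only on the coordinates in $\Gamma_0\times\N$, for some countable $\Gamma_0\subset\Gamma$. For a finite set $S\subset\Gamma\setminus\Gamma_0$ consider the unitary $u(\kappa)=\prod_{\alpha\in S}\kappa_{(\alpha,1)}$ in $B_0$. By Lemma \ref{maps}(b), for each composition $\lambda$ the function $u\circ\lambda$ is independent of $L_0$ and has mean of modulus at most $2^{-|S|}$. The compression of $u$ to $L_0\otimes H_\infty$ therefore has norm at most $2^{-|S|}$. By Lemma \ref{nosbcp}, $A_2$ fails the SBCP.
\end{proof}

\end{document}
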